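\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mct}{\mathcal{M}^{ct}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The fiber product of the Torelli map with a product locus is reduced over $\Mbar_g$, and a converse}
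\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the extended Torelli map $\Mbar_g\to\Abar_g$ and the product map $\Abar_{g_1}\times\dots\times\Abar_{g_k}\to\Abar_g$ have a reduced fiber product in every characteristic. This extends a theorem of Drakengren from complex curves of compact type to all stable curves over $\Z$. It implies that the Torelli pullbacks of the compactified product cycles are tautological. We then determine exactly which Noether--Lefschetz loci of generic N\'eron--Severi rank $2$ have a reduced fiber product with the Torelli map. For $g\geq5$, only the product loci do. We also answer two questions of Drakengren: we give local equations for the space of stable maps to a varying elliptic curve, and we show that reducedness fails for the Prym map.
\end{abstract}

\section{Introduction}

\subsection{Product loci and the Torelli map}

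Let $g\geq2$, let $\A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$, and let $t\colon\Mct_g\to\A_g$ be the Torelli map on curves of compact type. A decomposition $g=g_1+\dots+g_k$ with $k\geq2$ and $g_i\geq1$ gives a product map
$$\pi\colon\A_{g_1}\times\dots\times\A_{g_k}\to\A_g.$$
The maps $t$ and $\pi$ meet in excess dimension, so the computation of $t^*[\A_{g_1}\times\dots\times\A_{g_k}]$ depends on the scheme structure of their fiber product.

Canning, Oprea and Pandharipande \cite{COP} showed that the fiber product is reduced for $\A_1\times\A_{g-1}$. Drakengren \cite{Dr} proved reducedness over $\C$ for all decompositions and found monomial local equations, using the period expansions of \cite{HN}. Her theorem underlies the formula for the pullback in \cite{CDF}. The authors of \cite{CDF} ask about the analogous fiber product over $\Mbar_g$, and point out that its scheme structure over the divisor $\Delta_0$ would have to be determined. Their results in this direction concern torus rank at most one.

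\subsection{The fiber product over the moduli of stable curves}

Let $\Abar_g$ be the perfect cone or the second Voronoi compactification, as a stack over $\Z$ \cite{FC}. Both $t$ and $\pi$ extend \cite{Na,AB,GHT}, and we put
$$\Ybar=\Mbar_g\times_{\Abar_g}\big(\Abar_{g_1}\times\dots\times\Abar_{g_k}\big).$$

\begin{theorem}\label{main}
The stack $\Ybar$ is reduced and flat over $\Z$, and its base change to every field is reduced.
\end{theorem}

To state the local equations, cut a stable curve $C$ at all of its separating nodes. We call the resulting connected curves the \emph{pieces} of $C$. They are the vertices of a tree $T_C$, whose edges are the separating nodes. The genus of a vertex is the arithmetic genus of the piece. For curves of compact type, the next definition is the one in \cite{Dr}.

\begin{definition}
A \emph{coloring} $\sigma$ of $T_C$ assigns a color in $\{1,\dots,k\}$ to each vertex of positive genus, so that color $i$ has total genus $g_i$. A path $\gamma$ in $T_C$ is \emph{critical} if its ends have different colors and its interior vertices have genus $0$.
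\end{definition}

For an algebraically closed field $K$, let $W=K$ in characteristic $0$, and let $W$ be the ring of Witt vectors of $K$ otherwise.

\begin{theorem}\label{refined}
The $K$-points of $\Ybar$ are the pairs $(C,\sigma)$ of a stable curve and a coloring of $T_C$. Write the universal deformation ring of $C$ as $W[[\ul x,\ul s]]$, where $\ul s=(s_e)$ are smoothing parameters for the separating nodes. The completed local ring of $\Ybar$ at $(C,\sigma)$ is
$$W[[\ul x,\ul s]]\big/(m_\gamma)_{\gamma\text{ critical}},\qquad m_\gamma=\prod_{e\in\gamma}s_e.$$
\end{theorem}

The monomials $m_\gamma$ are square-free, so Theorem \ref{refined} implies Theorem \ref{main}. The proof, in Section \ref{stable}, uses the Kodaira--Spencer map in place of period expansions. This is why it works at the boundary and in mixed characteristic.

All remaining statements are over $\C$, and Chow groups have rational coefficients.

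\begin{theorem}\label{taut}
The class $t^*[\Abar_{g_1}\times\dots\times\Abar_{g_k}]\in\mathsf{CH}^*(\Mbar_g)$ is tautological.
\end{theorem}

\subsection{Noether--Lefschetz loci}

Let $\phi$ be a self-adjoint endomorphism of the symplectic lattice $\Z^{2g}$ whose minimal polynomial is quadratic with real roots $\lambda\neq\lambda'$. We assume that $\phi$ is \emph{primitive}, meaning that it is not a scalar modulo any prime. This can be arranged by replacing $\phi$ with some $(\phi-n)/m$. Let $2r\leq2r'$ be the dimensions of the eigenspaces of $\lambda$ and $\lambda'$, and let $D=(\lambda-\lambda')^2\in\Z_{>0}$.

The locus in the Siegel space $\HH_g$ where $\phi$ is holomorphic is isomorphic to $\HH_r\times\HH_{r'}$. Let $\A_\phi\to\A_g$ be its quotient by the centralizer of $\phi$ in $\mathrm{Sp}(2g,\Z)$. These are the Noether--Lefschetz loci of generic N\'eron--Severi rank $2$, see \cite{DL}. For $D=1$ we obtain $\A_r\times\A_{r'}$. The other square values of $D$ give products up to isogeny, and the remaining values give real multiplication. Put
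$$Y_\phi=\Mct_g\times_{\A_g}\A_\phi.$$

\begin{theorem}\label{NL}
The stack $Y_\phi$ is reduced if and only if $D=1$ or $r'\leq2$. In particular, for $g\geq5$ it is reduced if and only if $\A_\phi$ is a product locus.
\end{theorem}

We construct nilpotents in Section \ref{nonred} and treat the cases $r'\leq2$ in Section \ref{low}.

\subsection{Maps to elliptic curves and the Prym map}

Let $\Mct_{g,1}\times_{\A_g}\widetilde{\mathrm{NL}}_{g,d}$ be the pointed Torelli pullback of the stack of degree $d$ homomorphisms from an elliptic curve. Greer and Lian \cite[Theorem 1.1]{GL} identify it with the stack $\M^{ct,q}_{g,1}(\mathcal E,d)$ of degree $d$ stable maps $f\colon(C,p)\to(E,0)$, where $C$ is of compact type and $E$ varies. Question 2 of \cite{Dr} asks for its scheme structure.

Given $f$, let $Z$ run over the maximal connected subcurves contracted by $f$. Let $N(Z)$ be the set of nodes joining $Z$ to the rest of $C$. We mark $Z$ by $N(Z)$, and by $p$ if $p\in Z$. Let $\ul x$ be coordinates for the universal deformations $Z_{\ul x}$ of these pointed curves. For $e\in N(Z)$, fix a local coordinate $z_e$ on $Z_{\ul x}$ along the marking $e$. Let $\mu_e$ be the local degree of $f$ on the other branch of $e$, and put
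$$P_e(w)=w^{\mu_e}+\sum_{0<n<\mu_e}a_{e,n}w^n.$$

\begin{theorem}\label{maps}
The completed local ring of $\M^{ct,q}_{g,1}(\mathcal E,d)$ at $f$ is the quotient of a power series ring $\C[[\ul x,\ul y,(s_e),(a_{e,n})]]$ by the equations
\begin{equation}\label{res}
\sum_{e\in N(Z)}\Res_{z_e=0}\,P_e(s_e/z_e)\,\nu=0.
\end{equation}
Here $\nu$ runs over a basis of $H^0(\omega_{Z_{\ul x}})$ for each $Z$, and $\ul y$ are additional free variables. The stack is generically smooth. It is reduced if and only if $d=1$ or $g\leq3$.
\end{theorem}

For example, take $Z$ smooth of genus $2$, attached at one non-Weierstrass point with $\mu_e=2$. The equations become $sa=s^2=0$. Related local models appear in \cite{KLZ} for contracted rational curves and in \cite{HL} for genus one. Residue obstructions at contracted components are studied in \cite{RS,NW}.

Let $\mathcal P\colon\widetilde{\mathcal R}_{g+1}\to\A_g$ be Beauville's extension of the Prym map \cite{Be}. Question 1 of \cite{Dr} asks whether its fiber product with $\pi$ is reduced. The answer is negative.

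\begin{theorem}\label{prym}
If some $g_i\geq2$, the fiber product of $\mathcal P$ and $\pi\colon\A_{g_1}\times\dots\times\A_{g_k}\to\A_g$ is not reduced.
\end{theorem}

\subsection{Further directions}

We do not decide whether the Prym fiber product is reduced when all $g_i=1$. We also do not treat Noether--Lefschetz loci of generic N\'eron--Severi rank at least $3$, other than product loci.

\section{Reducedness over the moduli of stable curves}\label{stable}

In Section \ref{charts} we recall the boundary charts of $\Abar_g$ and find the points of $\Ybar$. In Section \ref{diff} we differentiate $t$ along a smoothing parameter. We then prove Theorems \ref{refined} and \ref{taut}.

\subsection{Local charts}\label{charts}

We use the following facts from \cite[Chapter III and Theorem IV.5.7]{FC} and \cite{Na,Al}. The cones met by $t$ are smooth and belong to both fans, see \cite{MV}, so $\Abar_g$ is smooth along the image of $t$.

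\begin{enumerate}
\item[(i)] A geometric point of $\Abar_g$ is given by data $(X,\rho,A,c,\tau)$. Here $X$ is a lattice, $\rho$ is a cone of quadratic forms on $X$, $A$ is a principally polarized abelian variety, and $c\colon X\to A$ is a homomorphism. The datum $\tau$ is a symmetric trivialization of the pullback to $X\times X$ of the inverse Poincar\'e biextension, taken modulo the torus spanned by $\rho$. The triples $(A,c,\tau)$ form a torsor under $\mathrm{Hom}(\Sym^2X,\mathbb G_m)$ over the space of pairs $(A,c)$. The toric embedding of this torsor defined by $\rho$ is a formal chart of $\Abar_g$.

\item[(ii)] The Kodaira--Spencer map identifies $\Sym^2\E$ with $\Omega^1_{\Abar_g}(\log)$, where $\E$ is the Hodge bundle.

\item[(iii)] Let $C$ have dual graph $\Gamma$ and normalized components $C_v$. For $t(C)$ we have $X=H_1(\Gamma,\Z)$ and $A=\prod J(C_v)$, and $\rho$ is spanned by the squares of the edge functionals $e^*$. For a cycle $x$, put $D_x=\sum_e e^*(x)(q_e^+-q_e^-)$, where $q_e^\pm$ are the branches of $e$. Then $c(x)=\mathcal O(D_x)$. If $x,x'$ have no common edge, $\tau(x,x')$ is given by the Deligne symbol $\langle D_x,D_{x'}\rangle$.
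\end{enumerate}

The formulas in (iii) are identities between morphisms on the boundary strata of $\Mbar_g$. These strata are smooth over $\Z$, so the formulas over $\C$ imply them in every characteristic.

The map $\pi$ takes direct sums of the data in (i). A point in a fiber of $\pi$ is therefore a decomposition $X=\bigoplus X_i$, $A=\prod A_i$ with $\operatorname{rk}X_i+\dim A_i=g_i$ such that
$$\rho=\textstyle\prod\rho_i,\qquad c(X_i)\subset A_i,\qquad\tau(X_i,X_j)=1\quad(i\neq j).$$
Since $\rho$ annihilates $X_i\cdot X_j\subset\Sym^2X$, the chart of $\Abar_g$ is formally the product of the charts of the $\Abar_{g_i}$ with a smooth factor. Thus $\pi$ is locally a regular embedding. By (ii), its conormal bundle is
\begin{equation}\label{conormal}
N^\vee=\bigoplus_{i<j}\E_i\otimes\E_j\subset\Sym^2\E.
\end{equation}

\begin{lemma}\label{points}
The points of the fiber of $\pi$ over $t(C)$ correspond bijectively to the colorings of $T_C$.
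\end{lemma}

\begin{proof}
The data of $t(C)$ are the direct sum of the data of the pieces, so a coloring gives a decomposition.

Conversely, take a decomposition. Each nonzero $J(C_v)$ is indecomposable and so lies in one $A_i$. We give $v$ the color $i$. For a nonseparating edge $e$, the form $(e^*)^2\in\rho$ is block diagonal. Hence $e^*$ is nonzero on exactly one $X_i$, and we give $e$ the color $i$. Cycles in $X_i$ use only edges of color $i$. A simple cycle is not a sum of nonzero cycles with disjoint edge sets, so every simple cycle lies in one $X_i$.

It remains to show that only one color occurs in each piece. Let $e$ be a nonseparating edge of color $i$ at a vertex $v$, and let $x\in X_i$ be a simple cycle through $e$. The restriction of $D_x$ to $C_v$ is $p-q$ with $p\neq q$.

If $g(C_v)>0$, then $\mathcal O(p-q)$ is nontrivial. Since $c(x)\in A_i$, the vertex $v$ has color $i$.

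Suppose that $C_v=\pr^1$ and that another nonseparating edge at $v$ has color $j\neq i$. Let $x'\in X_j$ be a simple cycle through that edge, with $D_{x'}|_{C_v}=p'-q'$. The cycles $x,x'$ meet only in $v$, since otherwise their union would contain a simple cycle with two colors. Hence $\tau(x,x')$ is, up to inversion, the cross-ratio of the four distinct points $p,q,p',q'$. This is not $1$, a contradiction.
\end{proof}

\subsection{The differential of the Torelli map}\label{diff}

We build the universal deformation of $C$ over $R=W[[\ul x,\ul s]]$ by plumbing. That is, we deform the pointed pieces over $W[[\ul x]]$, choose formal coordinates $z,w$ at the two branches of each separating node $e$, and glue by $zw=s_e$.

By the residue theorem, a section $\omega$ of $\E$ has no residue at a separating node. Near $e$ we can therefore write
$$\omega=\sum_{n\geq0}a_n(\omega)z^ndz+\sum_{n\geq0}b_n(\omega)w^ndw,\qquad a_n(\omega),\,b_n(\omega)\in R.$$

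\begin{lemma}\label{KS}
View $\omega\eta\in\Sym^2\E$ as a logarithmic form on $\Abar_g$. Up to a universal sign,
$$\big\langle t^*(\omega\eta),\partial/\partial s_e\big\rangle=\sum_{n\geq0}s_e^n\big(a_n(\omega)b_n(\eta)+b_n(\omega)a_n(\eta)\big).$$
\end{lemma}

\begin{proof}
The logarithmic codifferential of $t$ is the multiplication map $\Sym^2H^0(\omega_C)\to H^0(\omega_C^{2})$. This is classical for smooth complex curves and holds on all of $\Mbar_g$ by density. The Kodaira--Spencer class of $s_e\partial/\partial s_e$ is represented by $\pm z\partial/\partial z$ on the punctured $z$-disc. Its pairing with $h\cdot(dz/z)^2$ is, up to sign, the coefficient of $z^0$ in $h$. Substitute $w=s_e/z$ in $\omega\eta$ and divide by $s_e$.
\end{proof}

We need two standard facts about evaluating differentials at a point.

\begin{lemma}\label{ev}
(a) For each smooth point of a piece of positive genus, some section of the dualizing sheaf of the piece is nonzero at that point.

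(b) Let $h\geq1$, and let $\varpi\colon\Mbar_{h,n}\to\Mbar_{h,1}$ forget all markings but $q$. The evaluation map $\E\to\mathbb L_q$ to the cotangent line is the pullback of the evaluation map on $\Mbar_{h,1}$, multiplied by an equation of the reduced divisor where $q$ lies on a rational tail.
\end{lemma}

\begin{proof}
(a) If the normalized component containing the point has positive genus, its canonical system has no base points. Otherwise, this component lies on a simple cycle. The differential with residues $\pm1$ along the cycle restricts to $dz/z$ in a suitable coordinate, and has no zeros on the component.

(b) Differentials are pulled back from the stabilization, so evaluation factors through $\varpi^*\mathbb L_q\to\mathbb L_q$. The divisor of this map is the stated one, by the usual comparison of cotangent lines under forgetful maps.
\end{proof}

\subsection{Proof of Theorem \ref{refined}}

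The points are given by Lemma \ref{points}. Fix $(C,\sigma)$, and let $\mathfrak a$ be the ideal of the corresponding local branch of $\pi$. The completed local ring of $\Ybar$ is $R/J$, where $J$ is generated by $t^*\mathfrak a$. Let $I=(m_\gamma)_{\gamma\text{ critical}}$. We show that $J=I$.

The ideal $I$ is the intersection of the primes $P_S=(s_e)_{e\in S}$, where $S$ runs over the sets of edges meeting every critical path. Each component of $T_C\setminus S$ carries at most one color. Over $R/P_S$ the curve is glued from the corresponding subcurves, and its Torelli image is the product of theirs. Hence $J\subset P_S$ for all $S$, and so $J\subset I$.

For $f\in\mathfrak a$, write $t^*f=\sum_\gamma c_\gamma m_\gamma$. No critical path contains another, so the values $c_\gamma(0)\in K$ are the coordinates of $t^*f$ in $I/\mathfrak m_RI$. We now compute them.

Let $\gamma$ have ends $v,v'$ and meet these pieces at points $p,p'$. Let $e$ be the edge of $\gamma$ at $v$, with $z$ the coordinate at $p$. Let $S$ consist of $e$ and all edges outside $\gamma$. This set meets every critical path. Modulo $P_S$ we have
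\begin{equation}\label{der}
\frac{\partial(t^*f)}{\partial s_e}\equiv c_\gamma\,\frac{m_\gamma}{s_e}.
\end{equation}
By Lemma \ref{KS}, the left side is obtained by applying to $df\in\Sym^2\E$ the linear form
$$\omega\eta\mapsto\pm\big(a_0(\omega)b_0(\eta)+b_0(\omega)a_0(\eta)\big).$$
At the closed point, $a_0$ is evaluation at $p$. To find $b_0$, apply Lemma \ref{ev}(b) to the subcurve over $R/P_S$ formed by the vertices of $\gamma$ other than $v$. The rational tails containing the branch of $e$ are cut off by the other edges of $\gamma$. Thus $b_0=(m_\gamma/s_e)\,b$ for a linear form $b$ whose value at the closed point is a nonzero multiple of evaluation at $p'$. Cancelling $m_\gamma/s_e$ in (\ref{der}) gives
\begin{equation}\label{coef}
c_\gamma(0)=u_\gamma\cdot df(p,p'),\qquad u_\gamma\in K^*,
\end{equation}
where $(\omega\eta)(p,p')=\omega(p)\eta(p')+\omega(p')\eta(p)$.

By Lemma \ref{ev}(a), there are $\omega,\eta\in H^0(\omega_C)$ supported on $v$ and $v'$ respectively, with $\omega(p)\neq0$ and $\eta(p')\neq0$. The two pieces have different colors. By (\ref{conormal}), some $f\in\mathfrak a$ has $df=\omega\eta$ at the closed point. For this $f$, formula (\ref{coef}) gives $c_\gamma(0)\neq0$. It also gives $c_{\gamma'}(0)=0$ for $\gamma'\neq\gamma$, because $\gamma'$ has a different pair of ends. Hence $J\to I/\mathfrak m_RI$ is surjective, and $J=I$ by Nakayama's lemma. \qed

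\subsection{Proof of Theorem \ref{taut}}

Since $\pi$ is locally a regular embedding, the class is the pushforward of a graded part of $c(N)\cap s(\Ybar,\Mbar_g)$, where $s$ is the Segre class of the normal cone \cite{Fu,Kr}.

Let $\mathfrak M$ be the Artin fan of stable trees of genus $g$, see \cite{CCUW}. It is glued from the charts $[\mathbb A^{E(T)}/\mathbb G_m^{E(T)}]$, and the parameters $s_e$ define a smooth map $\Mbar_g\to\mathfrak M$. Over the chart of $T$, take the disjoint union, over all colorings of $T$, of the closed substacks defined by the critical monomials. These are compatible with edge contractions. They glue to a finite unramified map $\mathfrak Y\to\mathfrak M$, and Theorem \ref{refined} gives $\Ybar=\mathfrak Y\times_{\mathfrak M}\Mbar_g$. Normal cones commute with flat base change, so $s(\Ybar,\Mbar_g)$ is pulled back from $\mathsf{CH}_*(\mathfrak Y)$.

The stack $\mathfrak Y$ has one stratum for each colored tree $(T,\sigma)$. This stratum has $B\mathbb G_m^{E(T)}$ as a finite \'etale cover. By excision, $\mathsf{CH}_*(\mathfrak Y)$ is spanned by the closures of the strata, decorated with monomials in the first Chern classes of the line bundles attached to the edges. On $\Mbar_T=\prod_v\Mbar_{g(v),n(v)}$, these Chern classes become $-\psi-\psi'$. Therefore $s(\Ybar,\Mbar_g)$ is a sum of pushforwards of polynomials in $\psi$ classes along the maps $\Mbar_T\to\Ybar$.

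By (\ref{conormal}), the pullback of $c(N)$ to $\Mbar_T$ is a polynomial in the $\lambda$ classes of the factors. The theorem follows from the projection formula. \qed

\section{Nonreduced fiber products}\label{nonred}

From now on we work over $\C$ with curves of compact type. We keep the notation $R=\C[[\ul x,\ul s]]$.

\subsection{Period expansions}

A symplectic basis of $H_1(C,\R)$, not necessarily integral, determines normalized differentials and a period matrix over $R$. We write $\Pi(\omega,\eta)$ for the entry attached to two normalized differentials.

At a point of $Y_\phi$, let $V,V'\subset H^0(\omega_C)$ be the eigenspaces of $\lambda,\lambda'$. Choose the basis inside the two real eigenspaces of $\phi$, so that the normalized differentials extend bases $\alpha_i$ of $V$ and $\beta_j$ of $V'$. Then $\A_\phi$ is locally the block diagonal locus. The completed local ring of $Y_\phi$ is therefore $R/J$ with
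\begin{equation}\label{J}
J=\big(\Pi(\alpha_i,\beta_j)\big)_{i,j}.
\end{equation}

The next lemma is a case of the formulas in \cite{Ya,HN}. We include the short proof.

\begin{lemma}\label{exp}
Let a node $zw=s$ divide $C$ into $C'$, containing the $z$-branch, and $C''$. Take a union of symplectic bases for the two sides. Let $\omega,\tilde\omega$ be normalized differentials belonging to $C'$, and let $\eta$ be one belonging to $C''$. At $s=0$, with the other parameters arbitrary, write $\omega=\sum\omega_{(n)}z^ndz$ and $\eta=\sum\eta_{(n)}w^ndw$.
\begin{enumerate}
\item[(a)] On $C'$ we have $\eta=-s\,\eta_{(0)}\,b+O(s^2)$. Here $b$ is the differential on $C'$ with zero $A$-periods and a single pole, with principal part $dz/z^2$.
\item[(b)] For a constant $\kappa\neq0$, we have $\Pi(\omega,\eta)=\kappa\big(s\,\omega_{(0)}\eta_{(0)}+\tfrac12s^2\omega_{(1)}\eta_{(1)}\big)+O(s^3)$.
\item[(c)] We have $\Pi(\omega,\tilde\omega)=\Pi(\omega,\tilde\omega)|_{s=0}+O(s^2)$.
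\end{enumerate}
\end{lemma}

\begin{proof}
Modulo any power of $s$, the restriction of a differential to $C'$ is meromorphic. It is determined by its $A$-periods and its principal part $\sum b_nw^ndw$, where $w=s/z$. This gives (a).

By (a), we have $a_n(\eta)=O(s)$, and symmetrically $b_n(\omega)=O(s)$. The principal part of $\omega$ on $C'$ is thus $O(s^2)$. Hence $a_n(\omega)=\omega_{(n)}+O(s^2)$, and likewise $b_n(\eta)=\eta_{(n)}+O(s^2)$. Since $d\Pi(\omega,\eta)$ is a constant multiple of $t^*(\omega\eta)$, parts (b) and (c) follow by integrating Lemma \ref{KS}.
\end{proof}

\subsection{Nilpotents on $Y_\phi$}

\begin{lemma}\label{lattice}
Suppose $D>1$. There are smooth curves $C_1,\dots,C_n$ of genus $1$ or $2$ and a symplectic isomorphism $\Z^{2g}\cong\bigoplus H_1(C_i,\Z)$ under which $\phi$ is a sum of endomorphisms of the $J(C_i)$. On each curve of genus $2$, both eigenvalues occur. The curve $C_1$ has genus $2$, and its $\lambda$-eigenform has simple zeros.
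\end{lemma}

\begin{proof}
Call $x\in\Z^{2g}$ \emph{good} at a prime $\ell$ if $x,\phi x$ are independent modulo $\ell$. Good vectors exist at each $\ell$ because $\phi$ is primitive. We first find a vector which is good at all primes.

Take $v$ which is not an eigenvector, and let $S_1$ be the finite set of primes where $v$ is not good. Both eigenspaces have dimension at least $2$, and congruence classes are Zariski dense. So there is a vector $u$, good at all primes of $S_1$, such that $u,\phi u,v,\phi v$ are independent over $\Q$. Let $S_2$ be the finite set of primes outside $S_1$ where these four vectors become dependent. Then
$$x=\Big(\prod_{\ell\in S_2}\ell\Big)u+\Big(\prod_{\ell\in S_1}\ell\Big)v$$
is good at every prime.

Hence there is $y$ with $\langle x,y\rangle=0$ and $\langle\phi x,y\rangle=1$. Self-adjointness gives $\langle x,\phi x\rangle=\langle y,\phi y\rangle=0$ and $\langle x,\phi y\rangle=1$. The span $L_1$ of $x,\phi x,y,\phi y$ is therefore unimodular and $\phi$-stable, and $\phi|_{L_1}$ is primitive. Note for later use that the pair $(L_1,\phi)$ is determined by the minimal polynomial of $\phi$.

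On $L_1^\perp$, either $\phi$ is scalar or we can make it primitive and repeat. We obtain an orthogonal sum of $\phi$-stable lattices of rank $2$ and $4$. On a lattice of rank $2$, $\phi$ is scalar, and we take any elliptic curve. On a lattice of rank $4$, let $\phi_0$ be the primitive endomorphism obtained from $\phi$. If its discriminant is $1$, the lattice splits further. Otherwise, as happens for $L_1$, the ring $\Z[\phi_0]$ has no nontrivial idempotents. It is the ring of self-adjoint endomorphisms at a very general point of the corresponding $\HH_1\times\HH_1$. Such a point is thus indecomposable, and is the Jacobian of a smooth curve.

Finally, the periods of the normalized $\lambda$-eigenform depend only on the first factor $\HH_1$. A genus $2$ curve with a differential having a double zero is locally determined by the periods of that differential. So a double zero occurs only along curves in $\HH_1\times\HH_1$.
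\end{proof}

\begin{proposition}\label{nilp}
If $D>1$ and $r'\geq3$, then $Y_\phi$ is not reduced.
\end{proposition}

\begin{proof}
Take the curves of Lemma \ref{lattice}. Let $\alpha_i,\beta_i$ be the $\lambda$- and $\lambda'$-eigenforms of $C_i$, when they exist. Since $r'\geq3$, we may assume that $\beta_2$ and $\beta_3$ exist.

For $i\leq3$, choose $p_i\in C_i$, at a zero of $\alpha_i$ if $C_i$ has genus $2$. Then $\beta_i(p_i)\neq0$. Attach $p_1,p_2,p_3$ to distinct points $0,\zeta_2,\zeta_3$ of a line $\pr^1$ with coordinate $\zeta$. Attach the remaining $C_i$ at other points of $C_1$. This gives a point of $Y_\phi$. Let $s_1,s_2,s_3$ be the parameters of the nodes on $\pr^1$. We show that $s_1s_2s_3$ is a nonzero nilpotent of $R/J$.

Let $j\in\{2,3\}$. By Lemma \ref{exp}(a), the restriction of $\beta_j$ to $\pr^1$ is divisible by $s_j$. At the origin, the quotient is a nonzero multiple of
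$$\frac{d\zeta}{(\zeta-\zeta_j)^2}=\zeta_j^{-2}\Big(1+\frac{2\zeta}{\zeta_j}+\cdots\Big)d\zeta.$$
Write $\alpha_1=(a+a'z+\cdots)dz$ near $p_1$ at $s_1=0$. The zero at $p_1$ is simple, so $a'(0)\neq0$. The entry $\Pi(\alpha_1,\beta_j)$ is divisible by $s_j$, and Lemma \ref{exp}(b) at the first node gives
$$\Pi(\alpha_1,\beta_j)=\text{unit}\cdot s_1s_j\,(a+s_1h_j),\qquad h_j(0)=a'(0)/\zeta_j.$$
Eliminating $a$ shows that $s_1^2s_2s_3(h_2-h_3)\in J$. Since $h_2-h_3$ is a unit, $s_1^2s_2s_3\in J$.

Now map $R$ to $\C[s_1,s_2,s_3]/(s_1^2,s_2^2,s_3^2)$ by setting all other coordinates equal to zero. Every generator in (\ref{J}) maps to zero. For $i=j$ this follows from Lemma \ref{exp}(c). For $i\neq j$ with $i,j\leq3$, it follows from Lemma \ref{exp}(b) at $p_i$, because $\alpha_i(p_i)=0$. Each remaining generator is divisible by the parameter of one of the other nodes. Hence $s_1s_2s_3\notin J$.
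\end{proof}

\subsection{Proof of Theorem \ref{prym}}

Assume $g_1\geq2$. Let $B$ be a smooth curve of genus $2$ with Weierstrass points $w_1\neq w_2$. Let $\tilde B\to B$ be the \'etale double cover defined by $\mathcal O(w_1-w_2)$. Its Prym variety is an elliptic curve $E$. Its anti-invariant differential $\alpha$ corresponds to a section of $\omega_B(w_1-w_2)=\mathcal O(w_1+w_2)$, so it has simple zeros over $w_1$.

Take smooth curves $A_1,A_2,A_3,\dots,A_k$ of genera $g_1,g_2-1,g_3,\dots,g_k$, omitting $A_2$ if $g_2=1$. Form a curve $A$ by attaching the others to $A_1$. Attach a further general point $q\in A_1$ to $w_1$. The curve $B\cup A$ has genus $g+1$, and has the \'etale double cover
$$\tilde C=\tilde B\cup A\cup\iota A,$$
where $\iota$ is the involution. This is a point of $\widetilde{\mathcal R}_{g+1}$, with Prym variety
$$J(A_1)\times\big(E\times J(A_2)\big)\times J(A_3)\times\dots\times J(A_k).$$
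Its deformation ring is that of $B\cup A$. The parameter $s$ of the node at $w_1$ smooths both nodes above it. The ideal $J$ of the fiber product is generated by the period entries of $\tilde C$ between anti-invariant differentials belonging to different factors.

All anti-invariant differentials of $\tilde C$ vanish at the two points of $\tilde B$ over $w_1$. By Lemma \ref{KS}, the differential of $\mathcal P$ kills $\partial/\partial s$ at the origin. Hence $s\notin J$.

For a differential $\beta$ belonging to $A_1$, the ideal $J$ contains $\Pi(\alpha,\beta-\iota^*\beta)=2\Pi(\alpha,\beta)$. Since $g_1\geq2$ and $q$ is general, the orders of vanishing $0$ and $1$ both occur at $q$. So there is a combination $\beta$ of these differentials, with coefficients in the deformation ring, such that $\beta_{(0)}=0$ and $\beta_{(1)}$ is a unit. Lemma \ref{exp}(b) gives $\Pi(\alpha,\beta)=\text{unit}\cdot s^2$. Hence $s^2\in J$. \qed

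\section{Local equations for maps to elliptic curves}\label{ell}

We prove the first two assertions of Theorem \ref{maps}. The reducedness criterion is deduced in Section \ref{end}.

\subsection{Reduction to a contracted subcurve}

We localize the deformation problem as in \cite[\S4]{Va}. Let $Q\subset C$ consist of $p$ and the points where $f$ is not a local isomorphism. Choose local coordinates near $f(Q)$ on the universal deformation of $(E,0)$. Over an Artin ring, a deformation of $E$ lifts uniquely to $C\setminus Q$. A deformation of $f$ is thus a deformation of $(E,0)$ together with independent deformations of the germs of $(C,f)$ along the connected components of $Q$. On each germ, $f$ is regarded as a function, and we impose $f(p)=0$.

At an isolated point of $Q$ the germ is unobstructed, and contributes free variables. The other components of $Q$ are the subcurves $Z$. We must show that (\ref{res}) defines a miniversal deformation of the germ along $Z$, up to one free variable when $p\notin Z$.

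\subsection{The local model}

Choose coordinates $w_e$ on the noncontracted branches such that $f=w_e^{\mu_e}$. Let $(\ul x,\ul s,\ul a)$ be a solution of (\ref{res}) in the maximal ideal of an Artin ring. By Serre duality, there is a meromorphic function $F$ on $Z_{\ul x}$ with principal parts $P_e(s_e/z_e)$ and no other poles. It is determined by its value $y$ along a fixed section disjoint from $N(Z)$. If $p\in Z$, we take this section to be $p$ and put $y=0$.

Near $e$, write $F=P_e(s_e/z_e)+h_e(z_e)$ with $h_e$ regular. The function $P_e(w_e)+h_e(z_e)$ extends $F$ over the node $z_ew_e=s_e$. This defines a deformation of the germ, which we call \emph{standard}.

We claim that the map from solutions to deformations is smooth. Let $A'\to A$ be a small extension with kernel $(\varepsilon)$. Take a deformation over $A'$, with function $F$, whose reduction to $A$ is standard. Lift the coordinates at the nodes so that $z_ew_e=s_e\in A'$. Since $\varepsilon s_e=0$, the substitutions
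\begin{equation}\label{subs}
z_e\mapsto z_e\big(1+\varepsilon u(z_e)\big),\qquad w_e\mapsto w_e\big(1+\varepsilon v(w_e)\big)
\end{equation}
preserve this relation.

Restrict the deformation to $Z\setminus N(Z)$ and fill in the punctures using the coordinates $z_e$. This gives a deformation of the pointed curve $Z$, hence a lift of $\ul x$. By the first substitution, we can make $z_e$ the prescribed coordinate on $Z_{\ul x}$. Near $e$ we can write uniquely $F=P(w_e)+h(z_e)$ with $P(0)=0$. The second substitution adds $\varepsilon\mu_ew_e^{\mu_e}v(w_e)$ to $P$. We can thus make $P$ a monic polynomial of degree $\mu_e$, which lifts $\ul a$. Now $F$ is a meromorphic function on $Z_{\ul x}$ with principal parts $P_e(s_e/z_e)$, so (\ref{res}) holds by the residue theorem. The deformation is standard, which proves the claim.

Over $\C[\varepsilon]/(\varepsilon^2)$, any two choices of coordinates at the nodes differ by (\ref{subs}). These substitutions do not change $\ul x$, $\ul s$, $y$, or the coefficients of $w_e^n$ for $n<\mu_e$. The map is therefore bijective on tangent spaces. This proves the description of the local ring.

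Now let $f$ be a general point of an irreducible component. The equations hold at $\ul s=0$ for all $\ul x$ and $\ul a$. By generality, all $\mu_e$ equal $1$, and the matrices of values of the $\nu$ at the points of $N(Z)$ have constant rank in $\ul x$. The equations (\ref{res}) are then linear in $\ul s$ and of constant rank. So the stack is smooth at $f$.

\section{The reduced cases in low genus}\label{low}

\subsection{Genus at most $3$}

The stack $\widetilde{\mathrm{NL}}_{g,d}$ is locally isomorphic over $\A_g$ to stacks $\A_\phi$ with $r=1$, where the eigenspaces are given by the elliptic curve and its complement. For $g\geq3$, every $\phi$ with $r=1$ arises for some $d$, since $r\neq r'$ forces rational eigenvalues. The maps $\Mct_{g,n}\to\Mct_g$ are faithfully flat with reduced fibers. So adding marked points does not affect reducedness.

\begin{proposition}\label{g3}
If $g\leq3$, then $Y_\phi$ is reduced.
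\end{proposition}

\begin{proof}
For $g=2$, the map $t$ is \'etale, so $Y_\phi$ is a smooth surface.

For $g=3$, use (\ref{res}) with $p$ on a noncontracted component. Different subcurves $Z$ involve disjoint sets of variables, so we treat them separately. Each node in $N(Z)$ leads to a different component of positive genus. Hence $g(Z)+|N(Z)|\leq3$.

If $g(Z)=0$, there is no equation. If $g(Z)=2$, the rest of $C$ is an elliptic curve, so $D=1$ and Theorem \ref{main} applies. If $g(Z)=|N(Z)|=1$, then $Z$ is smooth, and we choose $z_e$ with $\nu=dz_e$. The equation is $s_e$ or $s_ea_{e,1}$. If $g(Z)=1$ and $|N(Z)|=2$, both neighbors are elliptic curves, so $\mu_1=\mu_2=1$. By Lemma \ref{ev}, the equation is $u_1s_1+u_2s_2$ or $x(u_1s_1+u_2s_2)$. Here the $u_i$ are units and $x$ smooths a node of $Z$. All of these equations are reduced.
\end{proof}

\subsection{Dimension estimates}

It remains to treat $r=r'=2$. We need two estimates, both for this case and for $g=3$. Call a node \emph{split} if $\phi$ preserves the decomposition of $H_1(C,\Z)$ given by its two sides.

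\begin{lemma}\label{proj}
Let $(r,r')=(1,2)$ or $(2,2)$, and let $\epsilon$ be the idempotent of a nonsplit node. The locus in $\HH_g$ where $\phi$ and $\epsilon$ are both holomorphic has dimension $2$, except in the following two cases. In these, $g=4$ and the dimension is $3$.
\begin{enumerate}
\item[(I)] $H^0(\omega_C)=U\otimes\R^2$ with $\dim U=2$. The real endomorphisms which are holomorphic on the whole locus form the algebra $M_2(\R)$.
\item[(II)] $H^0(\omega_C)=(U\otimes\R^2)\oplus\C\ell\oplus\C\ell'$ with $\dim U=1$, $\ell\in V$ and $\ell'\in V'$. The algebra is $M_2(\R)\times\R\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\epsilon$ and the projection to an eigenspace of $\phi$ are orthogonal projections for the Hodge metric. Two orthogonal projections generate a product of copies of $\R$ and $M_2(\R)$, and both have rank one in each $M_2(\R)$. The locus is the product of the Siegel spaces of the multiplicity spaces of these factors. At least one $M_2(\R)$ occurs, because the projections do not commute. Each such factor contributes equally to $V$ and $V'$. This leaves $\HH_1^2$ for $g=3$, and $\HH_1^2$, $\HH_2$ or $\HH_1^3$ for $g=4$.
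\end{proof}

On a boundary stratum, the positive-dimensional fibers of $t$ come from moving the nodes. Listing the stable trees gives the following bounds. For $g=3$, the fibers have dimension at most $1$, and are finite if there is a rational component. For $g=4$, they have dimension at most $2$, with equality only if all components have genus $1$ or $2$.

The next argument adapts one of Arbarello and Cornalba \cite{AC}.

\begin{lemma}\label{base}
Let $S\subset Y_\phi$ be an irreducible family of smooth curves. Suppose that an eigenspace $U\subset H^0(\omega_C)$ has dimension $2$. Let $B$ be its base divisor at a general point, and put $h=h^0(\omega_C(-B))$. If $\dim S>h+1$, then the general curve in $S$ is a cover, with nonempty ramification, of a curve of genus at least $2$ from which $U$ is pulled back.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be the normalized basis of $U$. Locally, their periods define a map $S\to\HH_2$. A general fiber $S'$ has dimension greater than $h-2$. Over $S'$, put $u_i=\int\omega_i$, integrating from a local section. The periods are constant, so the $du_i$ are single-valued forms on the total space of the family.

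Contracting $du_1\wedge du_2$ with a tangent vector of $S'$ gives a differential $\dot u_1\omega_2-\dot u_2\omega_1\in H^0(\omega_C(-B))$. The resulting map $TS'\to H^0(\omega_C(-B))/U$ has a kernel, since the target has rank $h-2$. Restrict the family to an integral curve of this kernel. After adding functions on the base to $u_1$ and $u_2$, we have $du_1\wedge du_2=0$.

Locally, then, $u_2=\Phi(u_1)$ with $\Phi$ independent of the fiber. On each fiber, the meromorphic functions
$$\xi=\omega_2/\omega_1=\Phi'(u_1),\qquad\upsilon=d\xi/\omega_1=\Phi''(u_1)$$
parametrize the same plane curve. Let $C'$ be its normalization. The forms $\omega_1=d\xi/\upsilon$ and $\omega_2=\xi\,d\xi/\upsilon$ are pulled back from $C'$, so $g(C')\geq2$. Our family is nonconstant and unramified covers of $C'$ are rigid. So the covers are ramified.
\end{proof}

\subsection{Curves without split nodes}

\begin{proposition}\label{nosplit}
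Let $r=r'=2$, and let $S$ be an irreducible component of $Y_\phi$ whose general curve has no split node. Then $Y_\phi$ is smooth of dimension $5$ at a general point of $S$.
\end{proposition}

\begin{proof}
There are four equations in (\ref{J}), so $\dim S\geq5$. Let $Q\in V\otimes V'$ satisfy $t^*Q=0$ at a general point $C$ of $S$. We must show that $Q=0$.

\emph{Smooth curves.} If $Q\neq0$, then $\alpha_1\beta_2=\alpha_2\beta_1$ for suitable bases of $V$ and $V'$. The nonconstant function $\beta_1/\alpha_1=\beta_2/\alpha_2$ has its poles in the base divisor $B$ of $V$. So $B\neq0$ and $h^0(\omega_C(-B))\leq3$. By Lemma \ref{base} and the Riemann--Hurwitz formula, $C$ is a double cover of a genus $2$ curve $C'$, defined by a line bundle $L$ of degree $1$. We have $V=H^0(\omega_{C'})$, and its orthogonal complement is $V'=H^0(\omega_{C'}\otimes L)$. By the base point free pencil trick, the kernel of multiplication on $V\otimes V'$ is $H^0(L)$. The covers with $H^0(L)\neq0$ depend on only $4$ parameters, a contradiction.

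\emph{Singular curves.} By Lemma \ref{proj} and the bounds after it, $t(S)$ has dimension $3$ and the fibers have dimension $2$. We are thus in case (I) or (II), all components have genus $1$ or $2$, and the nodes are in general position on them. The idempotents of the components lie in the algebra of Lemma \ref{proj}.

Multiplication $\Sym^2H^0(\omega)\to H^0(\omega^2)$ is injective in genus at most $2$. So the image of $Q$ in $\Sym^2H^0(\omega_{C_v})$ vanishes for every component $C_v$. By Lemma \ref{KS}, we also have $Q(p,p')=0$ for the two branches $p,p'$ of every node.

In case (I), there are two components. They correspond to two orthogonal lines in $\R^2$, different from the eigenlines of $\phi$. Identify $V\otimes V'$ with $U\otimes U$. Restriction to a component shows that $Q$ is antisymmetric. If $Q\neq0$, then $Q(p,p')$ is a nonzero multiple of the determinant of the evaluation maps of $U$ at $p$ and $p'$. This is nonzero for general $p,p'$. So $Q=0$.

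In case (II), the summand $U\otimes\R^2$ is spanned by forms $u_a,u_b$ on two components $C_a,C_b$. Its eigenvectors are
$$u=\cos\theta\,u_a+\sin\theta\,u_b\in V,\qquad u'=-\sin\theta\,u_a+\cos\theta\,u_b\in V',$$
with $\sin\theta\cos\theta\neq0$. Each of $\ell,\ell'$ is supported on one component. No node is split, so $C$ is a chain with ends $C_a$ and $C_b$. Every interior component carries $\ell$ or $\ell'$. Write
$$Q=\kappa_0uu'+\kappa_1u\ell'+\kappa_2\ell u'+\kappa_3\ell\ell'.$$
The coefficient of $u_a^2$ gives $\kappa_0=0$.

Suppose that $\ell,\ell'$ lie on the same component. It has genus $2$ and is the middle of a chain of three. Restriction to it gives $\kappa_3=0$. Its two nodes $p,q$ give linear equations in $\kappa_1,\kappa_2$. Their determinant is a nonzero multiple of $\cos^2\theta\,\ell'(p)\ell(q)+\sin^2\theta\,\ell(p)\ell'(q)$, which is nonzero for general $p,q$. So $Q=0$.

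Otherwise, $\ell$ and $\ell'$ lie on adjacent components. If $\ell$ lies on an end, restriction to that end gives $\kappa_2=0$. If not, its component meets an end which does not carry $\ell'$, and that node gives $\kappa_2=0$. In the same way, $\kappa_1=0$. The node between the components of $\ell$ and $\ell'$ then gives $\kappa_3=0$.
\end{proof}

\subsection{Embedded components}

Let $r=r'=2$ and $D>1$, and fix a point of $Y_\phi$. Cut the curve at its split nodes, and call the resulting pointed curves \emph{blocks}. Choose the symplectic basis block by block. Let $\ul s$ now denote the parameters of the split nodes only. Let $\ul F$ be those generators in (\ref{J}) whose two forms lie on the same block. By Lemma \ref{exp}(b), each other generator is divisible by the parameters of all split nodes between its two blocks.

\begin{proposition}\label{regular}
The sequence $(\ul s,\ul F)$ extends to a regular sequence in the maximal ideal of $R$, such that $J$ is generated by square-free monomials in its terms.
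\end{proposition}

\begin{proof}
A sequence in the maximal ideal of $R$ is regular if its zero locus has the expected codimension. If there is no split node, we therefore conclude by Proposition \ref{nosplit}.

Otherwise, $\phi$ is not scalar on some block, because $D>1$. The blocks of positive genus thus have genera $(3,1)$, $(2,2)$ or $(2,1,1)$, and $\phi$ is nonscalar on those of genus at least $2$. In each case we count dimensions inside the stratum $\ul s=0$. The restrictions of the functions $G$ below to this stratum are given up to units, and follow from Lemma \ref{exp}(a),(b).

\emph{Genera $(3,1)$.} We may assume that $V$ lies on the genus $3$ block $(H,p)$. Then $J=(\ul F,sG_1,sG_2)$, where $G_i$ restricts to $\alpha_i(p)$.

Consider the unpointed genus $3$ fiber product near $H$. It has dimension $4$ at smooth curves, since multiplication by a single nonzero form is injective. All nodes of nearby curves are nonsplit. By Lemma \ref{proj}, the singular curves form a locus of dimension at most $3$, and those with a rational component a locus of dimension at most $2$. So $(s,\ul F)$ is regular. This suffices if some $G_i$ is a unit, since then $J=(s,\ul F)$.

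Otherwise, we need the locus where $V$ vanishes at $p$ to have dimension at most $3$ in the pointed genus $3$ fiber product. For smooth curves this follows from Lemma \ref{base} with $h=2$, since a genus $3$ curve is not a ramified cover of a curve of genus at least $2$. On a nearby singular curve, $V$ cannot vanish on a component of positive genus. Indeed, that component would carry the other eigenspace, and all nodes would be split. So $p$ has finitely many positions, or moves on a rational component. The bound follows in both cases.

\emph{Genera $(2,2)$.} The unpointed fiber product of a genus $2$ block is a smooth surface, in which the singular curves have dimension at most $1$. On each of its stable curves, the eigenforms $\alpha,\beta$ have finitely many zeros, and their only common zero is the node, if there is one. Hence, on the pointed fiber product,
\begin{equation}\label{g2}
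\begin{gathered}
\alpha(p)=0\text{ and }\beta(p)=0\text{ are conditions of codimension }1,\\
\alpha(p)=\beta(p)=0\text{ is a condition of codimension }2.
\end{gathered}
\end{equation}
For two such blocks, $J=(\ul F,sG_1,sG_2)$, where $G_1,G_2$ restrict to $\alpha_1(p_1)\beta_2(p_2)$ and $\beta_1(p_1)\alpha_2(p_2)$. Either one of them is a unit and $J=(s,\ul F)$, or $(s,\ul F,G_1,G_2)$ is regular by (\ref{g2}).

\emph{Genera $(2,1,1)$.} Let $H$ be the genus $2$ block, with eigenforms $\alpha,\beta$. Let $E,E'$ be the elliptic blocks, with eigenvalues $\lambda,\lambda'$. Up to symmetry there are three configurations.
\begin{enumerate}
\item The chain $H,E,E'$. Then $J=(F,s',sG)$, where $G$ restricts to $\beta(p)$.
\item The three blocks meet a rational block. Then $J=(F,ss',s_0sG,s_0s'G')$, where $G,G'$ restrict to $\beta(p),\alpha(p)$.
\item The chain $E,H,E'$, with nodes $p,p'\in H$. Then $J=(F,sG,s'G',ss'G'')$, where $G,G',G''$ restrict to $\beta(p),\alpha(p'),b(p,p')$. Here $b(\cdot,p')$ is the differential of Lemma \ref{exp}(a), with a double pole at $p'$.
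\end{enumerate}
The first two cases follow from (\ref{g2}). So does the third when $G$ or $G'$ is a unit, because the last generator is then redundant.

In the remaining case, let $\Sigma$ be the locus $\beta(p)=\alpha(p')=0$ in the $4$-dimensional fiber product for $(H,p,p')$. We need $\dim\Sigma\leq2$ and $\dim(\Sigma\cap\{b=0\})\leq1$.

On a singular curve in $\Sigma$, both points lie on rational bridges between the two elliptic components. If they lie on different bridges, the locus has dimension at most $1$. If they lie on the same bridge, the locus has dimension at most $2$, and $b(p,p')\neq0$ on it.

Over smooth curves, $\Sigma$ is a finite cover of the complement of the decomposable locus in $\HH_1\times\HH_1$. By analytic continuation, it suffices to show that $b\neq0$ on all sheets near one decomposable point. Such a point exists. Let $D_H>1$ be the discriminant of the primitive endomorphism of $H_1(H,\Z)$, and write $D_H=\delta+4n$ with $\delta\in\{0,1\}$. For a cyclic isogeny $\psi\colon E_1\to E_2$ of degree $n$, the endomorphism
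$$\begin{pmatrix}\delta&\psi^\vee\\ \psi&0\end{pmatrix}$$
of $E_1\times E_2$ is primitive of discriminant $D_H$. By the remark in the proof of Lemma \ref{lattice}, it gives a point of our $\HH_1\times\HH_1$.

At the node of $E_1\cup E_2$, write $\alpha=a\,dz+a'dw$ and $\beta=c\,dz+c'dw$ to leading order. The four coefficients are nonzero, and $a'/a\neq c'/c$. On a nearby curve $zw=\varepsilon$, the zeros of $\alpha$ and $\beta$ satisfy $z^2\sim\varepsilon a'/a$ and $z^2\sim\varepsilon c'/c$. As $\varepsilon\to0$, the points $p,p'$ therefore tend to distinct points of one bridge, where $b\neq0$. This completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{NL} and \ref{maps}}\label{end}

\begin{proof}[Proof of Theorem \ref{NL}]
By Theorem \ref{main} and Propositions \ref{nilp} and \ref{g3}, only the case $r=r'=2$, $D>1$ remains.

The regular sequence of Proposition \ref{regular} makes $R$ faithfully flat over a power series ring, with Cohen--Macaulay fibers. The ideal $J$ is extended from a radical monomial ideal. Hence $R/J$ has no embedded primes \cite[Theorem 23.2]{Ma}. It suffices to check reducedness at a general point of each irreducible component.

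If the curve at that point has no split node, apply Proposition \ref{nosplit}. Otherwise, the split nodes persist along the component, so their parameters lie in $\sqrt J$. By faithful flatness they lie in the radical monomial ideal, and so in $J$. Thus $J=(\ul s,\ul F)$. This ideal defines the product of the pointed fiber products of the blocks. The blocks have genus at most $3$, so the product is reduced by Proposition \ref{g3}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{maps}]
The stack $\M^{ct,q}_{g,1}(\mathcal E,d)$ is reduced if and only if $Y_\phi$ is reduced for every $\phi$ arising from $\widetilde{\mathrm{NL}}_{g,d}$. These have $r=1$ and $r'=g-1$. For $d=1$, they all have $D=1$. For $d\geq2$, an embedded elliptic curve of degree $d$ is not a principally polarized factor, and gives $D>1$. The criterion now follows from Theorem \ref{NL}.
\end{proof}

\end{document}
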